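\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{ques*}{Question}

\newcommand{\sq}{\subseteq}
\newcommand{\ra}{\rightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Up}{\Upsilon}
\newcommand{\hX}{\widehat{X}}
\newcommand{\mf}{\mathfrak}
\newcommand{\s}{\sigma}

\begin{document}

\title{On rigidity of branching median structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, if all rectangles in a finite-rank median space branch, then the median operator is determined by the topology. No hierarchy is assumed, and the branching need not occur in top dimension. We deduce that quasi-isometries preserve all coarse medians satisfying a large-scale form of this condition, and that finite-dimensional CAT(0) cube complexes with branching hyperplanes have a unique coarse median structure. In particular, every cocompactly cubulated group is a retract of one with a unique coarse median structure.
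\end{abstract}

\maketitle

\section{Introduction}

A coarse median, in the sense of Bowditch \cite{Bow13}, is a ternary operation on a metric space that behaves like the median of a CAT(0) cube complex up to bounded error. Two coarse medians are \emph{close}, and define the same \emph{coarse median structure}, if they are at bounded distance. Such a structure is a choice, and quasi-isometries and automorphisms have no a priori reason to respect it. One would like to know when the metric alone determines it.

This happens for hyperbolic spaces \cite{NWZ}. Fioravanti and Sisto \cite{FS} proved it for products of bushy hyperbolic spaces, showed that it passes to relatively hyperbolic spaces, and raised the problem of finding the groups for which it holds. It fails for $X\times\R$ with $X$ unbounded, because the $\R$--factor can be sheared. Mangioni used such shears to build a continuum of structures on mapping class groups and on many right-angled Artin and Coxeter groups \cite{Man24,Man26}.

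In these counterexamples, some product region has a factor that does not branch. Our aim is to prove that branching of all products forces rigidity, for arbitrary spaces of finite rank.

We begin with exact medians. A \emph{square} is a quadruple of points, each lying between its two cyclic neighbours. A \emph{segment} is a convex subset isometric to a nontrivial compact real interval. We call a median space \emph{branching} if the following holds for every square $(a,b,b',a')$ such that $[a,b]$ is a segment and $a'\neq a$:
\begin{quote}
for each interior point $t$ of $[a,b]$, there is a square $(a,w,w',a')$ with $w\neq t$ and $m(a,b,w)=t$.
\end{quote}
In other words, a third sheet is attached to the rectangle $[a,b]\times[a,a']$ along $\{t\}\times[a,a']$.

\begin{thmintro}\label{A}
Let $M$ and $N$ be complete, connected median spaces of finite rank. If $M$ is branching, then every homeomorphism $M\ra N$ is an isomorphism of median algebras.
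\end{thmintro}

This is a median counterpart of the topological rigidity of thick Euclidean buildings, due to Kleiner and Leeb \cite{KL}. For products of $\R$--trees that branch everywhere, it goes back to Kapovich--Kleiner--Leeb \cite{KKL} and Bowditch \cite[Proposition~4.8]{Bow18}, and this is the case on which \cite{FS} rests. Those arguments concern flats of top dimension. Bader, Bensaid and Petyt \cite{BBP} have recently controlled certain lower-dimensional flats in cube complexes, even under quasi-isometric embeddings, when they are spanned by intersections of top-dimensional flats. In Theorem~\ref{A}, a rectangle need not be related to any flat of top dimension.

Here is the large-scale version of branching. A \emph{$K$--square} for a coarse median $\mu$ is a quadruple in which the median of any three cyclically consecutive points is $K$--close to the middle one. We call $\mu$ \emph{ramified} if for every $K$ there is $\lambda=\lambda(K)$ with the following property:
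\begin{quote}
given a $K$--square $(t,s,s',t')$ with $d(t,s),d(t,t')\geq\lambda$, any two points $a,b$ and any $R\geq0$, there is a $\lambda$--square $(t,w,w',t')$ such that $R\leq d(t,w)\leq\lambda R+\lambda$ and both $\mu(a,t,w)$ and $\mu(b,t,w)$ are $\lambda$--close to $t$.
\end{quote}
So the side $[t,t']$ of a large rectangle can be pushed arbitrarily far away from any two given points. Hyperbolic spaces are vacuously ramified, and products of bushy hyperbolic spaces are ramified as well.

\begin{thmintro}\label{B}
Let $X$ be a geodesic space with a ramified coarse median $\mu$ of finite rank, and let $\nu$ be any coarse median on $X$.
\begin{enumerate}
\item The medians induced by $\mu$ and $\nu$ coincide on every asymptotic cone of $X$.
\item If $\nu$ is also ramified, then $\nu$ is close to $\mu$.
\item If $\mu$ has no staircases (Definition~\ref{def:stair}), then $\nu$ is close to $\mu$.
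\end{enumerate}
\end{thmintro}

Part~(3) contains the theorem on products from \cite{FS}, see Remark~\ref{rmk:products}. Part~(2) has the following consequence.

\begin{corintro}\label{C}
Every quasi-isometry between geodesic, ramified coarse median spaces of finite rank preserves medians up to bounded error. A finitely generated group quasi-isometric to such a space has exactly one ramified coarse median structure. This structure is coarsely equivariant and is preserved by all automorphisms.
\end{corintro}

\begin{proof}
The pullback of a ramified coarse median under a quasi-isometry is ramified, with controlled constants. The bound that we obtain in Theorem~\ref{B}(2) depends only on $X$ and on these constants. Apply this to the given quasi-isometry, to left translations, and to automorphisms.
\end{proof}

For cube complexes, we obtain full uniqueness whether or not there are staircases. If $e$ is an edge at a vertex $v$, let $H_{e,v}$ be the combinatorial hyperplane that is dual to $e$ and contains $v$. We say that a CAT(0) cube complex has \emph{branching hyperplanes} if, for all such $e$ and $v$, there are two further edges $e_1,e_2$ at $v$ such that $H_{e,v}\sq H_{e_1,v}\cap H_{e_2,v}$ and no two of $e,e_1,e_2$ span a square.

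\begin{thmintro}\label{D}
A finite-dimensional CAT(0) cube complex with branching hyperplanes has a unique coarse median structure.
\end{thmintro}

Neither local finiteness nor a group action is needed, and competing coarse medians are not assumed to be cubical, equivariant or of finite rank. The hypothesis puts no restriction on the convex subcomplexes that can occur.

\begin{corintro}\label{E}
Let $G$ act geometrically on a CAT(0) cube complex $X$. Then $G$ is a retract of a group $G^+$ that has a unique coarse median structure and acts geometrically on a CAT(0) cube complex of the same dimension, containing $X$ as a convex subcomplex.
\end{corintro}

Factor systems pass to convex subcomplexes \cite[Section~8]{BHS}. So, starting from Shepherd's example \cite{She}, we get uniqueness for cocompact cube complexes with no factor system. Also, by \cite{Fio24}, every automorphism of a group $G^+$ as above has finitely generated fixed subgroup.

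It is remarked in \cite{FS} that uniqueness on asymptotic cones does not seem to pull back directly to the space. We show in Remark~\ref{rmk:example} that the implication is in fact false, already for a product of two trees. This is why Theorem~\ref{B} needs more than Theorem~\ref{A}. Our conditions are sufficient, and we do not claim that they are necessary. In particular, we leave open the following.

\begin{ques*}
If a finitely generated group has a ramified coarse median of finite rank, is its coarse median structure unique?
\end{ques*}

\subsection*{Outline and proof ideas}

Section~\ref{sec:prelim} collects standard material.

In Section~\ref{sec:exact}, we prove Theorem~\ref{A}(=\ref{thm:exact}). Given two medians on one space, we show by downward induction on $k$ that they have the same convex $k$--cubes. In top dimension, Bowditch \cite{Bow18} shows that a cube of one median is locally a finite union of cubes of the other, and then straightens it using branching. We follow this plan. His first step uses that top-dimensional cubes are homologically essential everywhere, a property developed in the theory of Morse quasiflats \cite{HKS}. In lower dimension, the essential points may form a Cantor set or a carpet. The main new ingredient is Proposition~\ref{prop:local}, which recovers local finiteness by using the inductive hypothesis at the inessential points.

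In Section~\ref{sec:coarse}, we prove Theorem~\ref{B}. The difficulty is that two medians can drift apart along rectangles that are too long to be seen in a single asymptotic cone. We handle these by considering all asymptotic cones of a given scale at once. Section~\ref{sec:cubes} contains Theorem~\ref{D}, Corollary~\ref{E} and the example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Median algebras}

For the facts in this subsection and the next, see \cite{CDH,Bow16,BowBook,Fio20}.

Let $(\Omega,m)$ be a median algebra, with intervals $[a,b]=\{x\mid m(a,b,x)=x\}$. A \emph{wall} is a partition into two nonempty convex sets, called \emph{halfspaces}. A wall \emph{crosses} the sets that meet both its halfspaces. Two walls are \emph{transverse} if all four intersections of their halfspaces are nonempty. Walls separate points, and the \emph{rank} is the maximal number of pairwise transverse walls. Finitely many pairwise intersecting convex sets have a common point (Helly). Hence transverse walls that cross a convex set induce transverse walls of that set. Convex subsets of a product are products, and walls of a product come from the factors.

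Two pairs $(a,b)$ and $(a',b')$ are \emph{parallel} if $(a,b,b',a')$ is a square. Equivalently, the halfspaces containing $b$ but not $a$ are those containing $b'$ but not $a'$. So parallelism is transitive. The \emph{parallel set} $P(p,p')$ consists of the points $x$ such that $(x,x')$ is parallel to $(p,p')$ for some, necessarily unique, point $x'$. It is convex, and it spans with $[p,p']$ a convex subset isomorphic to $P(p,p')\times[p,p']$. We refer to convex subsets with a given product decomposition as \emph{convex products}.

Points $u,v\neq p$ are \emph{orthogonal at $p$} if $u\in P(p,v)$. Pairwise orthogonal points $v_i$ span a discrete cube, whose convex hull is $\prod_i[p,v_i]$. Two convex sets are \emph{parallel} if there is a bijection $x\mapsto x'$ between them such that all pairs $(x,x')$ are parallel. They are then slices of a convex product, and they are crossed by the same walls.

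A \emph{gate map} onto a convex set $A$ is a map $g_A\colon\Omega\ra A$ with $g_A(x)\in[x,a]$ for all $a\in A$. For $A=[a,b]$, it is $m(a,b,\cdot)$. Gate maps are median morphisms, and $g_A=g_A\circ g_B$ when $A\sq B$. A wall separates $g_A(x)$ from $g_A(y)$ exactly when it crosses $A$ and separates $x$ from $y$. It follows that
\begin{equation}\label{eq:bridge}
\big(g_A(x),g_A(y)\big)\ \text{ is parallel to }\ \big(m(x,y,g_A(x)),\,m(x,y,g_A(y))\big),\ \text{ a pair in } [x,y].
\end{equation}
If $A$ and $B$ have gate maps, then $g_A(B)$ and $g_B(A)$ are parallel convex sets.

\subsection{Median spaces}

From now on, \emph{median spaces are complete, connected and of finite rank}. They are then geodesic, with compact intervals. Closed convex sets have $1$--Lipschitz gate maps, and every point has a basis of closed convex neighbourhoods.

A \emph{$k$--box} is a convex product of $k$ segments. Its \emph{interior} is its interior as a manifold. Closed convex subsets of a box are sub-boxes, possibly of lower dimension. A closed convex set of rank $k$ contains a $k$--box, namely the hull of a discrete $k$--cube. In particular, every nontrivial interval contains a segment. So gate maps onto segments separate points, and each point is the intersection of the closed halfspaces containing it.

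A finite subalgebra of a median space $M$ is the vertex set of a finite CAT(0) cube complex. For each hyperplane of this complex, choose a geodesic of $M$ joining the ends of a dual edge. Transport it to the parallel edges, and fill in the cubes by taking products. The result is a subalgebra $\Up\sq M$ isometric to the cube complex, with an $\ell^1$ metric. We call $\Up$ a \emph{cubical subalgebra}.

Every finite set lies in the vertex set of a cubical subalgebra. Cubical subalgebras can be subdivided. Without changing the vertex set, we can also replace any given edge by another geodesic with the same endpoints. Finally, the $\ell^\infty$ metric on $\Up$ is injective \cite{Bow20}. Hence there is an $L$--Lipschitz retraction $M\ra\Up$, where $L$ depends only on the rank of $M$.

\subsection{Coarse median spaces}

A \emph{$C$--coarse median} on $X$ is a symmetric map $\mu\colon X^3\ra X$ with $\mu(x,x,y)=x$ and
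\[ d\big(\mu(\mu(x,p,y),p,z),\,\mu(x,p,\mu(y,p,z))\big)\leq C,\qquad d\big(\mu(x,y,z),\mu(p,y,z)\big)\leq Cd(x,p)+C. \]
See \cite{NWZ} for the equivalence with the original definition, and \cite{Bow13} for the notion of rank. We write $[x,y]_\mu=\mu(x,y,X)$. If $X$ is geodesic, applying $\mu(x,y,\cdot)$ to a geodesic gives a sequence in $[x,y]_\mu$ from $x$ to $y$ with steps at most $2C$. We call this a \emph{chain}.

\begin{lem}\label{lem:basics}
The following hold, with bounds depending only on $C$ and the stated data.
\begin{enumerate}
\item Any given identity of median algebras holds for $\mu$ up to bounded error \cite{Zei,NWZ}.
\item If $p\in[x,y]_\mu$, $u\in[x,p]_\mu$ and $v\in[p,y]_\mu$, then $\mu(u,v,p)$ is boundedly far from $p$ \cite[Lemma~2.3(2)]{FS}.
\item A point within distance $R$ of each of $[x,y]_\mu$, $[y,z]_\mu$, $[z,x]_\mu$ is boundedly far from $\mu(x,y,z)$ \cite[Lemma~2.3(3)]{FS}.
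\end{enumerate}
\end{lem}

\subsection{Extended asymptotic cones}

Fix a non-principal ultrafilter $\omega$ and scales $r_i\ra\infty$. As in \cite{Bow18}, the \emph{extended asymptotic cone} $\hX$ is the set of \emph{all} sequences in $X$, with the distance $\lim_\omega d(x_i,y_i)/r_i\in[0,\infty]$, where sequences at distance zero are identified. Its \emph{components} are the classes of points at finite distance. They are the usual asymptotic cones. A sequence $\mu_i$ of $C$--coarse medians induces a median operator $m$ on $\hX$ that is $C$--Lipschitz in each variable. Components are therefore convex, and a pair parallel to a pair of finite length has finite length.

\begin{lem}\label{lem:cone}
Let $X$ be a geodesic space admitting some coarse median of finite rank, and let $m$ be as above.
\begin{enumerate}
\item Each component of $\hX$ is bi-Lipschitz to a median space with median operator $m$.
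\item There is $K_0=K_0(C)$ such that each square in $\hX$ is a limit of $K_0$--squares for the $\mu_i$.
\end{enumerate}
\end{lem}

\begin{proof}
If $X$ admits a coarse median of rank $\kappa$, then compact subsets of its asymptotic cones have dimension at most $\kappa$ \cite[Theorem~2.2]{Bow13}. The hull of a discrete $k$--cube for $m$ in a component is a product of $k$ path-connected intervals, so it contains a product of $k$ arcs. Thus $m$ has rank at most $\kappa$ on components. Now, a geodesic space with a Lipschitz median operator of finite rank has a bi-Lipschitz median metric inducing that operator \cite{Zei} (see \cite[Proposition~2.1]{FS}). This proves~(1).

Given four points $p,q,r,s$ of a median algebra, set
\[ p_1=m(q,s,p),\quad r_1=m(q,s,r),\quad q_1=m(p_1,r_1,q),\quad s_1=m(p_1,r_1,s). \]
Then $(p_1,q_1,r_1,s_1)$ is a square, and it equals $(p,q,r,s)$ if the latter is a square. For~(2), apply these formulas to representative sequences and use Lemma~\ref{lem:basics}(1).
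\end{proof}

\section{Medians on branching spaces}\label{sec:exact}

Throughout this section, $M$ carries two median metrics inducing the same topology, with median operators $m$ and $n$. We use prefixes and subscripts to say which median is meant. A box is \emph{common} if it is convex for both medians and $m=n$ on it. Sub-boxes of common boxes are common. For $k\geq1$, consider the statement
\begin{equation*}
\text{every $k$--box for $m$, and every $k$--box for $n$, is common.}\tag{H$_k$}
\end{equation*}
It is vacuous when $k$ exceeds both ranks. Our first goal is to prove it for all $k$.

\subsection{Local cubulation of boxes}

In this subsection, \emph{we assume} (H$_{k+1}$) for some $k\geq 1$. No branching is used, so all statements also hold with $m$ and $n$ exchanged.

\begin{lem}\label{lem:common}
Let $B$ be a $j$--box for $m$, with $j\leq k$.
\begin{enumerate}
\item Suppose that $B$ is the slice $B\times\{y\}$ of an $m$--convex product $B\times J$, where $J$ is an interval. If all closed convex neighbourhoods of $y$ in $J$ have rank at least $k+1-j$, then $B$ is common.
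\item If $j=k$ and $B$ is a finite union of common $k$--boxes, then $B$ is common.
\end{enumerate}
\end{lem}

\begin{proof}
In~(1), there are points $y_i\ra y$ such that $B\times\{y_i\}$ is a face of a $(k+1)$--box, and hence is common. By continuity of $n$, we get that $m=n$ on $B$, and that $n(x,x',z)\in B$ for all $x,x'\in B$ and $z\in M$.

In~(2), we can cut $B$ into a grid of common boxes and merge them two at a time. So assume that $B$ is the union of common boxes $e\times\s_1$ and $e\times\s_2$ meeting in the facet $e$. Here $\s_i=[p,q_i]$, for a vertex $p$ of $e$. Both $\s_i$ lie in the $n$--parallel set of the diagonal of $e$, so it suffices to show that $[q_1,q_2]_n=\s_1\cup\s_2$.

As $\s_1\cap\s_2=\{p\}$, we have $n(q_1,q_2,p)=p$. Take $z\in[q_1,q_2]_n$ and set $z_i=n(p,q_i,z)$. Then $(p,z_1,z,z_2)$ is an $n$--square. If both $z_i$ differ from $p$, then $e\times[p,z_1]\times[p,z_2]$ is a $(k+1)$--box for $n$, so it is common. It is then the $m$--hull of a subset of the $k$--box $B$, which is absurd. Hence $z\in\{z_1,z_2\}$.
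\end{proof}

Now let $Q$ be a $k$--box for $m$, and let $\pi\colon M\ra Q$ be the $m$--gate map. Call an interior point of $Q$ \emph{regular} if some neighbourhood of it in $Q$ is a common box. By Lemma~\ref{lem:common}(2) and compactness, any sub-box consisting of regular points has a neighbourhood in $Q$ that is a common box. If all interior points are regular, then $Q$ is common, by continuity.

\begin{lem}\label{lem:regular}
Let $x$ be an interior point of $Q$. If there is a compact set $D\sq M$ such that $x\notin D$ and $\pi(D)$ is a neighbourhood of $x$ in $Q$, then $x$ is regular.
\end{lem}

\begin{proof}
Choose a box neighbourhood $B\sq\pi(D)$ of $x$ that misses $D$. The compact set $D\cap\pi^{-1}(B)$ is disjoint from $Q$. Cover it by finitely many closed $m$--convex sets $A_i$ disjoint from $Q$. The sets $\pi(A_i)$ are sub-boxes of $Q$ covering $B$, so those of dimension $k$ already cover $B$. Each of these is parallel to a subset of $A_i$, hence to a box disjoint from it. It is therefore common by Lemma~\ref{lem:common}(1). Now $B$ is common by Lemma~\ref{lem:common}(2).
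\end{proof}

\begin{prop}\label{prop:local}
Every interior point of $Q$ has a neighbourhood in $Q$ that is covered by finitely many $k$--boxes for $n$, all contained in $Q$.
\end{prop}

\begin{proof}
Identify $Q$ with $[-4,4]^k$ as a topological median algebra, with the given point at the origin. Write $Q_s=[-s,s]^k$, and let $|\cdot|$ be the sup norm. If $f\colon Q\ra M$ is continuous and $|\pi f-\mathrm{id}|\leq1$, then $\pi f(Q)\supseteq Q_3$ by Brouwer's theorem. So Lemma~\ref{lem:regular} gives:
\begin{equation}\label{eq:reg}
\text{if } |\pi f-\mathrm{id}|\leq 1, \text{ then all points of } Q_2\setminus f(Q) \text{ are regular.}
\end{equation}

Choose a finite set $F\sq Q$ that meets every unit sub-cube. Let $\Up$ be \emph{any} cubical subalgebra for $n$ whose vertex set contains $F$, and let $\phi\colon M\ra\Up$ be an $L$--Lipschitz retraction. In the metric of $n$, the retraction moves each point by at most $L+1$ times its distance from $F$. So, taking $F$ dense enough, we have $|\pi\phi-\mathrm{id}|\leq\frac12$ on $Q$, for all such $\Up$.

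\smallskip
\emph{Step 1: $Q_1\sq\Up$.}
Suppose that $x\in Q_1\setminus\Up$, and consider the closed $n$--halfspaces containing $x$. They have no common point in the compact subalgebra $\Up$. By Helly's property, two of them satisfy $\mf h_1\cap\mf h_2\cap\Up=\emptyset$. If one of the two misses $\Up$, let $A$ be that one. Otherwise, let $A=\mf h_1\cap\mf h_2$. In the latter case the two walls are transverse: the connected set $\Up$ meets each $\mf h_i$, and it is not covered by these two closed sets. In both cases $A$ is closed, contains $x$ and misses $\Up$.

Let $R$ be a maximal sub-box of $Q$, possibly degenerate, with $x\in R\sq A\cap Q_2$. By \eqref{eq:reg}, all its points are regular. So $R$ has a neighbourhood $R^+$ in $Q$ that is a common box. Each halfspace defining $A$ either contains $R^+$, or cuts it by an inequality in a single coordinate. If two halfspaces cut it, then they involve different coordinates, because their walls are transverse.

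Thus $A\cap R^+\cap Q_2$ is a box, and it equals $R$ by maximality. In each coordinate, $A$ accounts for at most one end of $R$, so the other end lies at $\pm2$. As $x\in Q_1$, the box $R$ contains a unit cube, hence a point of $F\sq\Up$. This contradicts $A\cap\Up=\emptyset$.

\smallskip
Subdivide $\Up$ so that the $\pi$--image of each cube has diameter less than $\frac14$. Let $c$ be a cube of $\Up$ that meets $Q_{1/2}$, so that $c\cap Q$ lies in the interior of $Q_1$. Write $c^\circ$ for the open cube. A \emph{slice} of $c^\circ$ is a subset obtained by fixing all but $k$ coordinates.

\smallskip
\emph{Step 2: the interior $O$ of $Q\cap c^\circ$ in $Q$ is covered by finitely many slices contained in $Q$.}
Assume that $O\neq\emptyset$, so that $\dim c\geq k$. If $c$ is a maximal cube of dimension $k$, then $Q\cap c^\circ$ is open in $Q$ by Step~1. It is then open in $c^\circ$ by invariance of domain. As it is also closed, we get $c^\circ\sq Q$.

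Otherwise, either $\dim c>k$ or $c$ is a facet of a $(k+1)$--cube. Deform $\phi|_Q$ into the $k$--skeleton of $\Up$, moving each point within a single cube. If $\dim c=k$, compose the result with a self-map of the $k$--skeleton that is the identity off $c^\circ$ and sends $c$ to the union of the other facets of that $(k+1)$--cube. The final map $f$ misses $c^\circ$ and satisfies $|\pi f-\mathrm{id}|\leq1$. By \eqref{eq:reg}, all points of $Q\cap c^\circ$ are regular.

So each point of $O$ lies in a common $k$--box inside $c^\circ$. This box is $n$--convex, hence it lies in a slice $\Pi$. We claim that $\Pi\sq Q$. The interior $W$ of $\Pi\cap Q$ in $\Pi$ is nonempty, so we only need to show that it is closed in $\Pi$.

Let $z\in\Pi$ lie in the closure of $W$. Then $z$ is regular, so it has a small neighbourhood $B\sq Q_1$ that is a common box. Near $z$, the subalgebra $\Up$ is a median product $\Pi\times\Up'$. Hence $B=B_1\times B_2$, with $B_1\sq\Pi$. Since $B$ contains a nonempty open subset of $\Pi$, the factor $B_1$ has rank $k$, and $B_2$ is a point. Thus $B\sq\Pi$, and $z\in W$ by invariance of domain. This proves the claim.

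Finally, consider the translates of $\Pi$ in $c$ that are contained in $Q$, including those in the boundary of $c$. They are parametrised by a closed subset of a compact cube. They are pairwise disjoint, and each is open in $Q$ by invariance of domain. So the parameter set is discrete, hence finite.

\smallskip
\emph{Step 3: conclusion.}
Given a nonempty open subset of $Q_{1/2}$, take a cube $c$ of largest dimension such that $c^\circ$ meets it. The intersection is then open in $Q$. So the sets $O$ of Step~2 are dense in $Q_{1/2}$, and the closures of the finitely many slices cover $Q_{1/2}$. After subdividing $\Up$ again, $Q_{1/2}$ is covered by finitely many $k$--cubes of $\Up$ contained in $Q_1$.

Let $\gamma$ be an edge of one of these cubes, and let $\gamma'$ be any $n$--geodesic with the same endpoints. There is a cubical subalgebra $\Up'$ with the same vertices as $\Up$ that has $\gamma'$ as an edge. Step~1 applies to it, so $\gamma\sq Q_1\sq\Up'$. An edge of $\Up'$ is the only geodesic of $\Up'$ between its endpoints, and hence $\gamma=\gamma'$. It follows that $\gamma$ is an $n$--interval. So our cubes are $n$--boxes.
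\end{proof}

\subsection{Straightening boxes}

For the rest of the section, \emph{we assume that $m$ is branching}. We will use this in the following form. Let $\s\times J$ be an $m$--convex product of a segment and a nontrivial interval, and let $t$ be an interior point of $\s$. Then there is an $m$--convex product $Y\times J$, where $Y$ is the hull of $\s$ and a point $w\neq t$ whose gate on $\s$ is $t$. The point $w$ can be taken arbitrarily near $t$.

\begin{prop}\label{prop:boxes}
The statement {\rm (H$_k$)} holds for all $k\geq1$.
\end{prop}

\begin{proof}
We argue by downward induction, assuming (H$_{k+1}$). The main point is the following.

\smallskip
\emph{Claim. If $Q$ is a $k$--box for $m$ and $B\sq Q$ is a $k$--box for $n$, then $B$ is common.}

\smallskip
This is clear for $k=1$, so let $k\geq2$. The interior $B^\circ$ is open in $Q$. Fix $x\in B^\circ$, and let $S$ be one of the $k$ coordinate hyperplanes of $Q$ through $x$. We first show that, near $x$, the set $S$ lies in the union of the coordinate hyperplanes of $B$ through $x$.

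Write $Q=\s\times e$ and $S=\{t\}\times e$. Let $b$ be an endpoint of $\s$, and let $w$ be given by branching, so that $t\in[b,w]_m$. There are two cases.

Suppose that all closed convex neighbourhoods of $t$ in $[b,w]_m$ have rank at least $2$. Then $S$ is common, by Lemma~\ref{lem:common}(1). So $S\cap B$ is a sub-box of $B$ with empty interior, and it lies in a coordinate hyperplane of $B$.

Otherwise, moving $b$ and $w$ towards $t$, we can assume that $[b,w]_m$ is a segment. Then $Q'=[b,w]_m\times e$ is a $k$--box for $m$ with $x$ in its interior, and $Q'\cap Q=[b,t]_m\times e$. By Proposition~\ref{prop:local}, a neighbourhood of $x$ in $Q'$ is covered by finitely many $n$--boxes $D_i\sq Q'$. The sets $D_i\cap B$ are sub-boxes of $B$, and they cover $S$ near $x$. They all lie on one side of $S$, so no point of $S\cap B^\circ$ is interior to any of them. Hence $S$ lies, near $x$, in finitely many coordinate hyperplanes of $B$. Those missing $x$ can be discarded.

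Now let $V\sq B^\circ$ be a small open $n$--box around $x$. By the above, each of its $2^k$ open orthants at $x$ misses the coordinate hyperplanes of $Q$ through $x$. So it lies in one of the $2^k$ open orthants of $Q$ at $x$. The former orthants are dense in $V$, and all of the latter meet $V$, so this correspondence is a bijection. Thus the closed orthants of $B$ and $Q$ at $x$ agree in $V$. Closed orthants determine the axes: half-axes are the minimal intersections of closed orthants other than $\{x\}$, and two of them form an axis exactly when no closed orthant contains both. Hence the axes of $B$ and $Q$ through $x$ agree near $x$.

This holds for all $x\in B^\circ$. So each axis-parallel line of $B^\circ$ lies in an axis-parallel line of $Q$. By continuity, parallel lines go to parallel lines. The inclusion $B\ra Q$ is therefore a product of monotone maps, up to permuting coordinates. This proves the claim.

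\smallskip
By the claim, Proposition~\ref{prop:local} and Lemma~\ref{lem:common}(2), all interior points of a $k$--box for $m$ are regular. So these boxes are common. Conversely, by Proposition~\ref{prop:local} with the medians exchanged, the interior of a $k$--box for $n$ is locally covered by finitely many $k$--boxes for $m$ contained in it. We now know that these are common, and we conclude in the same way.
\end{proof}

\subsection{Parallelism}

We can now speak of boxes and segments without naming the median.

\begin{lem}\label{lem:parallel}
A bijection between two $j$--boxes is an $m$--parallelism if and only if it is an $n$--parallelism.
\end{lem}

\begin{proof}
We use downward induction on $j\geq1$. Let $E\times J$ be an $m$--convex product, with $E$ a $j$--box and $J=[p,p']_m$ nontrivial. Set $P=P(p,p')\supseteq E$. Choose a path $\gamma\colon[0,1]\ra J$ from $p$ to $p'$, and write $x_s=(x,\gamma(s))$ for $x\in P$, so that $x_0=x$.

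Let $t$ be an interior point of $E$. We show that the $n$--gate of $t_1$ on $E_0$ is $t_0$. By symmetry and continuity, it will follow that $x_0\mapsto x_1$ is an $n$--parallelism $E_0\ra E_1$. Let $U$ be a closed $m$--convex neighbourhood of $t$ in $P$ of least possible rank $\ell$. Note that $\ell\geq j$.

\smallskip
\emph{Case 1: $\ell=j$.}
Choose a $j$--box $\beta\times e\sq E$ around $t$ in the interior of $U$, where $\beta$ is any one of its axes through $t$. Let $q$ be an interior point of $\beta$. Branching gives an $m$--convex product $Y\times e\times J$, where $Y$ is the hull of $\beta$ and a point $w\neq q$ with gate $q$. Taking $w$ near $q$, we have $Y\times e\sq U$. So $Y$ has rank one, and it is a tripod with centre $q$.

Each $Y_s$ is a union of three segments joining its leaves. So it is $n$--convex, and $m=n$ on it. If $|s-s'|$ is small, then the $n$--gate map $Y_s\ra Y_{s'}$ is uniformly near the map $x_s\mapsto x_{s'}$. It thus sends the three leaves into the three open legs. Being a morphism, it sends $q_s$ to $q_{s'}$.

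Applying this to two interior points $q,q^*$ of $\beta$, we see that $(q_s,q^*_s)$ and $(q_{s'},q^*_{s'})$ are $n$--parallel when $|s-s'|$ is small. By transitivity, this holds for all $s,s'$. So the $n$--gate of $t_1$ on $\beta_0$ is $t_0$. As this holds for all $j$ axes, we are done.

\smallskip
\emph{Case 2: $\ell>j$.}
Suppose that the $n$--gate $u$ of $t_1$ on $E_0$ differs from $t_0$. Fix a segment $\s\sq U$ contained in $[t_0,u]_n\sq[t_0,t_1]_n$. Let $B\sq U$ be an $\ell$--box in a tiny neighbourhood of $t$, and let $v$ be one of its vertices. The $n$--gate map onto $[v_0,v_1]_n$ tends to the identity on $\s$ as $v\ra t$. So the image $\s'$ of $\s$ is a segment, which we can take uniformly near $\s$. The $m$--gate of $\s'$ on $\s$ is then not a point. Hence some $m$--wall crosses both $\s$ and $\s'$.

By induction, $B_0$ and $B_1$ are $n$--parallel. So there is an $n$--convex product $B\times[v_0,v_1]_n$, and it contains the box $B\times\s'$. The slices $B\times\{y\}$ of this box are $n$--parallel to $B_0$, and hence $m$--parallel to $B_0$, again by induction. Take the above $m$--wall together with one $m$--wall from each factor of $B$. These $\ell+1$ walls are pairwise transverse and they all cross $U$, a contradiction.

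\smallskip
Conversely, let $E\times J$ be an $n$--convex product, and define $x_s$ as before. Fix a $j$--box $E^*$ in the interior of $E$. If $|s-s'|$ is small, then the $m$--gate of $E_{s'}$ on $E_s$ contains $E^*_s$. So $E^*_s$ is $m$--parallel to a sub-box of $E_{s'}$. We have just shown that this is also an $n$--parallelism, so it must be the map $x_s\mapsto x_{s'}$. By transitivity, $x_0\mapsto x_1$ is an $m$--parallelism on $E^*_0$. Letting $E^*$ exhaust the interior of $E$ completes the proof.
\end{proof}

Theorem~\ref{A} follows from the next result, by pulling back the metric of $N$.

\begin{thm}\label{thm:exact}
If $m$ is branching, then $m=n$.
\end{thm}

\begin{proof}
Let $\s$ be a segment, and let $g^m$ and $g^n$ be the two gate maps onto it. Suppose that $g^m$ is not constant near a point $x$, and pick $x_i\ra x$ with $g^m(x_i)\neq g^m(x)$. By \eqref{eq:bridge}, the sub-segment of $\s$ joining these two gates is $m$--parallel to a segment in $[x,x_i]_m$. By Lemma~\ref{lem:parallel}, the maps $g^m$ and $g^n$ agree on the interior of the latter segment. Passing to the limit, we get $g^m(x)=g^n(x)$. The same holds if $g^n$ is not constant near $x$.

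So the distance between $g^m(x)$ and $g^n(x)$ is a continuous function of $x$ that is locally constant wherever it is positive. It vanishes on $\s$ and $M$ is connected, hence $g^m=g^n$. This map is a morphism for both medians, and $m=n$ on $\s$. It therefore takes the same value at $m(x,y,z)$ and at $n(x,y,z)$. Gate maps onto segments separate points, so $m=n$.
\end{proof}

\section{Ramified coarse medians}\label{sec:coarse}

In this section, $X$ is a geodesic space admitting a coarse median of finite rank. Fix a constant $C$ and a function $\lambda$. We consider sequences $\mu_i,\nu_i$ of $C$--coarse medians on $X$, where the $\mu_i$ are ramified with function $\lambda$. We write $m,n$ for their limits on an extended asymptotic cone $\hX$.

\subsection{Long rectangles}

By Lemma~\ref{lem:cone}(2), ramification passes to the limit in the following form.
\begin{equation}\label{eq:ram}
\parbox{0.85\textwidth}{If $s,t'$ are $m$--orthogonal at $t$, then for all $a,b\in\hX$ and $R>0$ there is a point $w$ that is $m$--orthogonal to $t'$ at $t$, with $R\leq d(t,w)<\infty$ and $t\in[a,w]_m\cap[b,w]_m$.}
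\end{equation}

\begin{lem}\label{lem:components}
We have $m=n$ on each component of $\hX$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cone}(1) and Theorem~\ref{thm:exact}, it suffices to check that components are branching for $m$. Given a square $(a,b,b',a')$ with $a\neq a'$ and an interior point $t$ of the segment $[a,b]_m$, let $(t,t')$ be parallel to $(a,a')$. Then \eqref{eq:ram}, with $s=b$, gives the required point $w$.
\end{proof}

This proves Theorem~\ref{B}(1). We now compare $m$ and $n$ on rectangles that join different components. The next lemma shows that a small discrepancy must in fact vanish.

\begin{lem}\label{lem:rigid}
Let $p,p'\in\hX$, and let $P$ be the intersection of the $m$--parallel set $P(p,p')$ with the component of $p$. For $x\in P$, let $(x,x')$ be $m$--parallel to $(p,p')$. Suppose that
\[ d\big(n(x,y,x'),x\big)\leq\tfrac14\qquad\text{for all $x,y\in P$ with $d(x,y)\leq\tfrac12$.} \]
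Then $n(p,q,p')=p$ for all $q\in P$.
\end{lem}

\begin{proof}
Let $M$ be the component of $p$. Suppose that $z=n(p,q,p')\neq p$. Choose a segment $\s\sq[p,z]\sq P$, ordered from $p$ towards $z$, and an interior point $t\in\s$. Let $g\colon\hX\ra\s$ be the $n$--gate map, so that $g(p)<t<g(p')$. Set
\[ H=\{x\in M\mid g(x)\geq t\},\qquad H'=\{x\in P\mid g(x')\leq t\}. \]
The map $x\mapsto x'$ is an $m$--morphism from $P$ into a single component. So Lemma~\ref{lem:components} shows that $H$ and $H'$ are $m$--convex. Neither contains $p$, and $H$ is closed. Let $a$ be the gate of $p$ on $H$. It lies in $[p,t]\sq P$. Pick $b\in H'$, or set $b=p$ if $H'$ is empty.

Since $M$ has finite rank, there is a longest list $v_1,\dots,v_j\in M$, possibly empty, such that $a,p',v_1,\dots,v_j$ are pairwise $m$--orthogonal at $p$. Let $p^*$ be the vertex opposite $p$ in the cube spanned by $p',v_1,\dots,v_j$. By \eqref{eq:ram}, there is $w\in M$ that is $m$--orthogonal to $p^*$ at $p$, with $d(w,a)\geq1$ and $p\in[a,w]\cap[b,w]$. Then $w\in P$. Moreover $w\notin H'$, since $H'$ is convex and misses $p$.

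Let $a_1$ be the gate of $w$ on $H$. By \eqref{eq:bridge}, the pair $(a,a_1)$ is parallel to a pair $(p,v)$ with $v\in[p,w]$. If $v\neq p$, then we could add $v$ to our list. Hence $a_1=a$.

Now consider $n(w,a,w')\in[w,a]$. As $g(a)\geq t$ and $g(w')>t$, this point lies in $H$, so it equals the gate $a$. Thus $[w,a]\sq[w,w']_n$. Taking $y\in[w,a]\sq P$ with $d(w,y)=\frac12$, we get $n(w,y,w')=y$, against the hypothesis.
\end{proof}

\begin{prop}\label{prop:long}
If two pairs of finite length in $\hX$ are $m$--parallel, then they are $n$--parallel.
\end{prop}

\begin{proof}
Let $\mu,\nu$ be $C$--coarse medians on $X$, with $\mu$ ramified with function $\lambda$. Call a $K_0$--square $(p,q,q',p')$ for $\mu$ \emph{bad at scale $r$} if $d(p,q)\leq r$ and $d(\nu(p,q,p'),p)>r/4$. Its \emph{height} is $d(p,p')$.

We claim that there are no bad squares at large scales, uniformly in $\mu$ and $\nu$. Granting this, Lemma~\ref{lem:cone}(2) shows that the hypothesis of Lemma~\ref{lem:rigid} holds for all $p,p'\in\hX$. Applying that lemma at the four corners of a square gives the proposition.

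Suppose that the claim fails, for some $\mu_i,\nu_i$ and $r_i\ra\infty$. Let $L_i$ be the infimum of the heights of the squares that are bad at scale $r_i$. Pick a bad square $(p_i,q_i,q_i',p_i')$ of height at most $L_i+1$. In the corresponding extended cone, these converge to an $m$--square $(p,q,q',p')$ with $d(p,q)\leq1$ and $n(p,q,p')\neq p$. By Lemma~\ref{lem:components}, we have $d(p,p')=\infty$. That is, $\lim_\omega L_i/r_i=\infty$.

Fix an integer $N\geq4C$. Cut a geodesic from $p_i$ to $p_i'$ into $N$ equal parts, and apply $\mu_i(p_i,p_i',\cdot)$ to the division points. For $\omega$--all $i$, consecutive images are at distance at most $L_i/2$. In the limit, we get points $p=p^0,\dots,p^N=p'$ in $[p,p']_m$. With $q^j=m(q,q',p^j)$, all pairs $(p^j,q^j)$ are $m$--parallel to $(p,q)$.

Consider an $m$--square $(x,y,y',x')$ with $d(x,y)\leq\frac12$, where $x$ and $x'$ lie in the components of $p^j$ and $p^{j+1}$, in either order. It is a limit of $K_0$--squares of height at most $L_i/2+O(r_i)<L_i$. These are not bad, so $d(n(x,y,x'),x)\leq\frac14$. Lemma~\ref{lem:rigid} therefore applies at each corner of the square $(p^j,q^j,q^{j+1},p^{j+1})$, and shows that it is an $n$--square. By transitivity, $(p,q)$ and $(p',q')$ are $n$--parallel. This contradicts $n(p,q,p')\neq p$.
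\end{proof}

\subsection{Uniqueness}

The converse of Proposition~\ref{prop:long} is not automatic, since the $\nu_i$ need not be ramified. The possible obstruction is the following configuration, named after the staircases in cube complexes of \cite{HS}.

\begin{defn}\label{def:stair}
A \emph{staircase} for a coarse median $\mu$ is a segment $[\s_-,\s_+]$ in a component of an extended asymptotic cone of $(X,\mu)$, such that, for every interior point $t$, some component has gate image exactly $[\s_-,t]$ in the segment.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{B}(2) and~(3)]
By Lemma~\ref{lem:basics}(3), it suffices to show that $\nu$--intervals lie uniformly near the corresponding $\mu$--intervals. Suppose not. In~(2), we let $\mu_i,\nu_i$ vary among $C$--coarse medians that are ramified with function $\lambda$, so as to get a uniform bound. In~(3), the two sequences are constant. As in the proof of the Morse lemma and in \cite[Section~10]{BowQF}, we rescale by the largest deviation. So take points $x_i,y_i$ such that
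\[ r_i=\sup\big\{d(z,[x_i,y_i]_{\mu_i})\mid z\in[x_i,y_i]_{\nu_i}\big\}\ra\infty. \]
In $\hX$, every point of $[x,y]_n$ is at finite distance from $I=[x,y]_m$, and some point $z\in[x,y]_n$ lies outside $I$. For $u\in[x,y]_n$, the point $\bar u=m(x,y,u)\in I$ then lies in the component of $u$.

Choose a segment $\s=[\s_-,\s_+]\sq[\bar z,z]$, ordered from $\bar z$ towards $z$, and let $g^m,g^n\colon\hX\ra\s$ be the gate maps. Then $g^m(I)=\{\s_-\}$ and $g^m(z)=g^n(z)=\s_+$. Since $z\in[x,y]_n$, we can assume that $g^n(x)=\s_+$, after possibly swapping $x$ and $y$. Hence $g^n$ equals $\s_+$ on all of $[z,x]_n$.

Let $t$ be any interior point of $\s$. The function
\[ u\mapsto d\big(t,m(t,\s_+,u)\big)-d\big(t,m(\s_-,t,u)\big) \]
is positive at $z$, is negative at $x$, and vanishes exactly where $g^m=t$. It is the rescaled limit of uniformly coarsely Lipschitz functions on $X$. These change sign along chains in $[z_i,x_i]_{\nu_i}$. So there is $u\in[z,x]_n$ with $g^m(u)=t$. Let $M_u$ be its component.

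We have $g^m(\bar u)=\s_-$. By \eqref{eq:bridge}, there is a pair $(u_1,u_2)$ in $[\bar u,u]$ that is $m$--parallel to $(\s_-,t)$. It is also $n$--parallel to $(\s_-,t)$, by Proposition~\ref{prop:long}. Thus $g^m(u_1)=g^n(u_1)=\s_-$, whereas $g^m(u)=t$ and $g^n(u)=\s_+$.

Take $t^*>t$ in $\s$. By \eqref{eq:bridge} for $n$, some pair $\alpha$ in $[u_1,u]$ is $n$--parallel to $(\s_-,t^*)$. However, $\alpha$ is not $m$--parallel to $(\s_-,t^*)$, because $g^m\leq t$ on $[u_1,u]$. If the $\nu_i$ are ramified, this contradicts Proposition~\ref{prop:long} with the roles exchanged. This proves~(2).

For~(3), suppose that $t^*\in g^m(M_u)$. Then some pair $\beta$ in $M_u$ is $m$--parallel to $(\s_-,t^*)$. By Proposition~\ref{prop:long}, it is $n$--parallel to $(\s_-,t^*)$, and so to $\alpha$. As $m=n$ on $M_u$, the pairs $\alpha$ and $\beta$ are $m$--parallel, which is again a contradiction. Hence $g^m(M_u)=[\s_-,t]$. Since $t$ was arbitrary, $\s$ is a staircase.
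\end{proof}

\begin{rmk}\label{rmk:products}
Let $X$ be a finite product of bushy hyperbolic spaces, with the product median. Given a $K$--square $(t,s,s',t')$ with long sides, there is a factor in which $t$ and $s$ are far apart. In that factor, $t$ and $t'$ are at bounded distance. Bushiness gives three directions at $t$ in this factor, and one of them has bounded Gromov product with both $a$ and $b$. Moving $t$ and $t'$ in this direction shows that $X$ is ramified.

Extended cones of $X$ are products of median algebras of rank one, and any segment lies in a factor. So the gate image of a component is either a point or the whole segment, and there are no staircases. Theorem~\ref{B}(3) thus recovers the uniqueness theorem for products of \cite{FS}.
\end{rmk}

\section{Medians on cube complexes}\label{sec:cubes}

Let $X$ be a finite-dimensional CAT(0) cube complex with branching hyperplanes. We give it the $\ell^1$ metric, and write $\mu$ for its median.

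\begin{lem}\label{lem:tree}
Every edge $e$, with endpoint $v$, lies in a convex trivalent tree $T$ such that $H_{e,v}$ and $T$ span a convex product. Moreover, $\mu$ is ramified.
\end{lem}

\begin{proof}
At each end of $e$, add the two edges given by the hypothesis, and repeat at the new endpoints. At every stage, the combinatorial hyperplanes of the new edges contain parallel copies of $H_{e,v}$. No two edges chosen at a vertex span a square, so the resulting tree is convex.

A $K$--square with long sides is within bounded distance of an exact square of vertices $(t,s,s',t')$ with $s,t'\neq t$, by the formulas in the proof of Lemma~\ref{lem:cone}. Let $e$ be the first edge of a geodesic from $t$ to $s$. Then $t'\in H_{e,t}$, so we have a convex product $[t,t']\times T$. Given points $a,b$, one of the three components of $T\setminus\{t\}$ contains the gate of neither. Every point $w$ of this component satisfies $\mu(a,t,w)=\mu(b,t,w)=t$.
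\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\nu$ be a coarse median on $X$. We first show that there is $D$ such that $[x,y]_\nu$ lies within distance $D$ of $h$, whenever $x,y$ lie on a hyperplane $h$.

Otherwise, there are points $x_i,y_i\in h_i$ and $z_i\in[x_i,y_i]_\nu$ with $r_i=d(z_i,h_i)\ra\infty$. Let $\bar z_i\in h_i$ be a point nearest to $z_i$. By Lemma~\ref{lem:tree}, there is a convex product $h_i\times\R\sq X$ with $h_i=h_i\times\{0\}$. For $v\in h_i$, set $v^\pm=(v,\pm r_i/2)$.

Pass to $\hX$. For each sign, the pairs $(x,x^\pm)$, $(y,y^\pm)$ and $(\bar z,\bar z^\pm)$ are $m$--parallel. So they are $n$--parallel, by Proposition~\ref{prop:long}. Parallel sets are convex and $z\in[x,y]_n$, so there are points $z^\pm$ such that $(z,z^\pm)$ is $n$--parallel to $(\bar z,\bar z^\pm)$. These two pairs lie in one component, hence they are $m$--parallel.

It follows that $d(z,z^\pm)=\frac12$, and that the $m$--gate of $z^\pm$ on $[\bar z^-,\bar z^+]$ is $\bar z^\pm$. So representatives $z_i^+$ and $z_i^-$ lie on opposite sides of $h_i$, for $\omega$--all $i$. Then $d(z_i,h_i)\leq r_i/2+o(r_i)$, a contradiction.

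Next, let $x,y$ lie in a halfspace bounded by $h$, and let $z\in[x,y]_\nu$ lie outside it. Following chains, we find $u\in[x,z]_\nu$ and $v\in[z,y]_\nu$ at bounded distance from $h$. By Lemma~\ref{lem:basics}(2), the point $z$ is near $[u,v]_\nu$, and so it is near $h$ by the above. Thus there is $D'$ such that $[x,y]_\nu$ lies within distance $D'$ of each halfspace containing $x$ and $y$.

A halfspace containing $\mu(x,y,z)$ contains two of $x,y,z$, so it is within distance $D'$ of $\nu(x,y,z)$. This bounds the size of any family of pairwise disjoint hyperplanes separating these two points. By Dilworth's theorem, all hyperplanes separating them split into at most $\dim X$ such families. Hence $\mu$ and $\nu$ are close.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
Let $I^+$ be the graph obtained from $I=[0,1]$ by attaching two loops at each endpoint, and extend the reflection of $I$ to an involution of $I^+$. Symmetries and face inclusions of cubes $I^k$ then extend to the products $(I^+)^k$. Replacing each cube $I^k$ of $X$ by $(I^+)^k$, we obtain a cube complex $X^+\supseteq X$ of the same dimension, with a proper cocompact action of $G$.

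The links of $X^+$ are obtained from those of $X$ by replacing each vertex with a cluster of five pairwise non-adjacent copies of it. So they are flag, and $X$ is locally convex in $X^+$. Let $Z$ be the universal cover of $X^+$, and let $G^+$ be the group of all lifts of elements of $G$. Then $G^+$ acts geometrically on $Z$. Each lift of $X$ is convex, and its stabiliser maps isomorphically onto $G$. Hence $G$ is a retract of $G^+$.

If an edge $f$ spans a square with one edge of a cluster at a vertex $v$, then it does so with all five, and the opposite edges again form a cluster. So the five combinatorial hyperplanes $H_{e,v}$ of a cluster coincide. Thus $Z$ has branching hyperplanes, and Theorem~\ref{D} applies.
\end{proof}

\begin{rmk}\label{rmk:example}
There is a space with two coarse median structures, all of whose asymptotic cones have a unique Lipschitz median operator.

Let $\Theta$ be the one-ended tree whose vertices have levels $0,1,2,\dots$, where each vertex has one parent and each vertex of positive level has two children. Let $T$ be the trivalent tree, and set $X=\Theta\times T$. In the asymptotic cones of $\Theta$ and $T$, every interior point of a segment is a branch point. So the asymptotic cones of $X$ are branching. By Theorem~\ref{A} and the proof of Lemma~\ref{lem:cone}(1), they have a unique Lipschitz median operator.

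The second coarse median comes from a variant of the combinatorial horoballs of \cite{GM}. Let $Y$ be the graph on the vertex set of $X$ in which $(b,y)$ is joined to $(b_1,y)$, for $b_1$ the parent of $b$, and to all $(b,y')$ with $0<d(y,y')\leq2^s$, for $s$ the level of $b$. For points $(b,y)$ and $(b',y')$ of levels $s$ and $s'$, let $h$ be the maximum of $\log_2(1+d(y,y'))$ and the level of the lowest common ancestor of $b,b'$. Their distance in $Y$ is $2h-s-s'+O(1)$, and it is realised up to bounded error by going up, across and down. Since $h$ satisfies the ultrametric inequality up to an additive constant, $Y$ is hyperbolic.

The map $(b,y)\mapsto((b,y),y)$ is a quasi-isometric embedding of $X$ in $Y\times T$. Let $(c,z)$ be a coarse centre in $Y$ of three points $(b_j,y_j)$, and let $s$ be its level. It lies near the vertical rays above at least two of the three points. So $z$ is within distance $O(2^s)$ of two of the $y_j$, and hence of their median $y$ in $T$. Thus $(c,z)$ is boundedly far from $(c,y)$ in $Y$. This shows that the image of $X$ is coarsely closed under the product median of $Y\times T$, and so $X$ inherits a coarse median $\nu$.

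Finally, let $b$ be a leaf of $\Theta$ and let $b^*$ be a very high ancestor of it. The standard median of $(b,y)$, $(b,y')$ and $(b^*,y)$ is $(b,y)$, whereas their $\nu$--median has level $\log_2 d(y,y')+O(1)$. So $\nu$ is not close to the standard median. Note that the standard median is not ramified, because $\Theta$ has leaves.
\end{rmk}

\end{document}
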